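# Identifiability and minimax estimation in a Poissonian interactions model with self-excitation and no time order

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider Hawkes processes on $\mathbb R^d$ without time. Each point gives birth to a Poisson process of children, in all directions, according to a reproduction function $h$, and only the resulting point pattern is observed. We prove that the law of the pattern determines $h$, with exactly one exception: on the line, $c\mathbf 1_{(0,a)}$ cannot be told from its mirror image. With several types of points and continuous reproduction functions there is no exception, so the direction of every influence is identifiable. We then determine the minimax squared $\mathbb L_2$ risk on Sobolev balls of order $s\ge1$ for a window of volume $T$. It is of order $T^{-s/(s+1)}$ if $d=1$, $(\log T/T)^{s/(s+1)}$ if $d=2$, and $T^{-2s/(2s+d)}$ if $d\ge3$. An estimator satisfying an oracle inequality adapts to $s$ at no cost if $d\ge2$, and at an unavoidable logarithmic cost if $d=1$. The results cover the Poissonian interactions model of genomics enlarged with orphans and self-excitation.

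**Keywords:** Adaptive estimation, Hawkes process, identifiability, interactions model, minimax rates, oracle inequalities, reversibility.

**MSC2020:** Primary 60G55, 62G05; secondary 62G20, 62M30.

## 1 Introduction

This paper asks whether the way points influence one another can be recovered from a pattern that carries no time order. A motif on a DNA sequence may favor occurrences upstream as well as downstream, and a plant disperses seeds on all sides. When two points are close, nothing in the data says which one gave birth to the other.

We use the branching model of Hawkes and Oakes [14], with no restriction on where children fall. There are $K$ types of points. Spontaneous points of type $i$ form a Poisson process on $\mathbb R^d$ with rate $\nu_i>0$. Every point of type $i$, located at $x$, independently gives birth to

$$\text{a Poisson process of points of type } j \text{ with intensity } y\longmapsto h_{ij}(y-x),\qquad 1\le j\le K. \tag{1.1}$$

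The reproduction functions $h_{ij}$ are nonnegative and integrable, and the matrix $(\int h_{ij})$ has spectral radius less than $1$. We observe the locations and types of the points of the resulting stationary process $N$. Genealogy, generations and birth times are hidden.

Sansonnet [24] studied the case of one generation of observed parents and one generation of children on the line, with children allowed on both sides of their parent. Her conclusion asks for a model with orphans and self-excitation, and for a spatial version. Model (1.1) has both features. Hoffmann and Trabs [16] analyzed the two-generation model across scales. In both works one knows which points are parents.

If $d=1$ and the $h_{ij}$ vanish on $\mathbb R_-$, then $N$ is the usual Hawkes process. It is determined by its first two moments [2], and nonparametric estimation is well developed [23, 13, 12]. Spatio-temporal processes are treated in [21]. All these results use the time order, through the conditional intensity or a causal Wiener–Hopf equation.

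Much less is known without time. Second-order properties of spatial Hawkes processes were computed in [6, 22], and Cheysson and Lang [8] discuss a non-causal extension of parametric spectral estimation. The closest work is that of Kresin, Tang, Baeumer and Wang [18], on the line. They show that every nonincreasing one-sided reproduction function has the same second-order structure as an even one. They also show that the imaginary part of the bispectrum certifies irreversibility for broad classes of one-sided functions, and they single out the uniform one as exceptional. Time reversal was studied numerically in [9], and integrated third cumulants are used in [1]. To our knowledge, neither the identifiability of $h$ in (1.1) nor a nonparametric rate of estimation was known.

We settle both questions. Theorem 1 lists all pairs of integrable functions giving the same law when $K=1$, and Theorem 2 proves identifiability for any $K$ and continuous functions. Theorems 3 and 4 show that the minimax rate for the self-excitation function is

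$$r_T(s)=\begin{cases}T^{-s/(s+1)}&\text{if } d=1,\\ (\log T/T)^{s/(s+1)}&\text{if } d=2,\\ T^{-2s/(2s+d)}&\text{if } d\ge3.\end{cases}\tag{1.2}$$

Thus the absence of time makes estimation polynomially slower than the usual rate $T^{-2s/(2s+d)}$ on the line, logarithmically slower in the plane, and no slower in higher dimension.

Some ideas come from elsewhere. Empty regions separate clusters in [3] and give renewal times in [10]. Recovering a Fourier phase from third-order statistics goes back at least to [20]. Equation (5.7) below has the determinantal form of the addition law of the Weierstrass function, studied in [5]; we need its integrable solutions. The cost of adaptation is obtained by the two-point argument of [19, 7].

Section 2 gives the notations, the method and the main results. Section 3 returns to the genomic model, and Section 4 concludes. The proofs are in Section 5 (Appendix).

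## 2 General results

### 2.1 Notations

We write $\check g(x)=g(-x)$, $\mathcal Fg(\omega)=\int g(x)e^{i\omega\cdot x}dx$ and
$$\|g\|_{H^s}^2=(2\pi)^{-d}\int(1+|\omega|^2)^s|\mathcal Fg(\omega)|^2d\omega .$$
For an integer $M\ge1$, let $Q_M=[-M,M]^d$, and let $P_M$ be the orthogonal projection of $\mathbb L_2(\mathbb R^d)$ on the functions whose Fourier transform vanishes outside $Q_M$. The canonical basis of $\mathbb R^d$ is $(\mathbf e_j)$. Functions equal almost everywhere are identified.

A *cluster* is the set formed by a spontaneous point and all its descendants. The clusters form a Poisson process on the space of finite sets, with intensity measure $\Lambda$. For points $x,y$ of types $i,j$, put
$$w(x,y)=h_{ij}(y-x)/\nu_j,\qquad \theta(x)=\nu_i\exp\Big(-\sum_l\int h_{il}\Big),\qquad S(x,y)=w(x,y)+w(y,x).$$

**Lemma 2.1.** *The law of $N$ and the measure $\Lambda$ determine each other. On sets of $k$ points, $\Lambda$ has density $\frac1{k!}\theta(x_1)\cdots\theta(x_k)\,\tau_k(x_1,\dots,x_k)$, where*
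$$\tau_k=\sum_{\mathcal T}\ \prod_{(x\to y)\in\mathcal T}w(x,y),$$
*and $\mathcal T$ runs over the $k^{k-1}$ rooted trees on $\{x_1,\dots,x_k\}$, oriented away from the root. In particular $\tau_1=1$, $\tau_2=S$ and*
$$\tau_3(x,y,z)=S(x,y)S(x,z)+S(x,y)S(y,z)+S(x,z)S(y,z)-V(x,y,z),$$
$$V(x,y,z)=w(y,x)w(z,x)+w(x,y)w(z,y)+w(x,z)w(y,z).\tag{2.1}$$

For estimation we work in the following model, with two types.

- *Parents* form a Poisson process with rate $\mu$. They give birth to children with reproduction function $f$.
- *Children* also appear spontaneously, with rate $\nu$. All children give birth to children with reproduction function $h$.

The model of [24] corresponds to $\nu=0$ and $h=0$, and the one-type process corresponds to $f=0$. We observe $N$ on a cube of volume $T$.

Fix $A>0$ and $R\ge2$. For $s\ge1$, let $\mathcal H^s$ be the set of functions $h\ge0$ that vanish outside $\{|x|\le A\}$ and satisfy
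$$\|h\|_\infty\le R,\qquad \|h\|_{H^s}\le R,\qquad 1/R\le \textstyle\int h\le1-1/R .$$
Throughout the estimation results, $h\in\mathcal H^1$, $\mu,\nu\in[1/R,R]$, $0\le f\le R$, and $f$ vanishes outside $\{|x|\le A\}$. The parameters $\mu,\nu,f$ are unknown, and maximal risks are taken over them too. Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $(d,A,R)$, and on $s$ when $s$ appears.

For children we write $w=h/\nu$, $S=w+\check w$, $m=\int h$ and $\theta=\nu e^{-m}$. Let
$$\mathcal Fw=p+iq,\qquad D=p(0)+p,\qquad \beta=\nabla q(0),$$
where $p$ is real and even and $q$ is real and odd. For a function $r$, set
$$L_pr(\omega,\xi)=r(\omega)[p(\xi)+p(\omega+\xi)]+r(\xi)[p(\omega)+p(\omega+\xi)]-r(\omega+\xi)[p(\omega)+p(\xi)].$$
Finally, let $I=L_pq$ and $Y(\omega)=\nabla_\xi I(\omega,0)$. Differentiation gives $Y=q\nabla p+2p\beta-D\nabla q$. Since $D>0$, this reads
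$$\nabla\Big(\frac qD\Big)=\frac{2p\beta-Y}{D^2}.\tag{2.2}$$
Our method rests on this identity. Pairs of points will give $p$, and triples will give $I$ and $Y$.

### 2.2 Description of our method

Let $B_0=[0,1]^d$, $B^\circ=[-3A,1+3A]^d$ and $B=[-5A,1+5A)^d$. We place in the window a grid of $\lfloor T^{1/d}/(1+10A)\rfloor^d$ disjoint translates of $B$, called cells. A cell is *isolated* if its frame, the translate of $B\setminus B^\circ$, contains no point. Let $X_1,\dots,X_n$ be the contents of the isolated cells, translated back to $B^\circ$.

For a function $\varphi$ on $\mathbb R^d$, put
$$\varphi^\circ(u)=\varphi(u)\mathbf 1_{|u|\le A}-\varphi(u-2A\mathbf e_1)\mathbf 1_{|u-2A\mathbf e_1|\le A}.$$
Given a configuration $X$, the sum $\sum_{(x_1,\dots,x_k)}$ runs over the orderings of $X$ if $X$ consists of exactly $k$ children and no parent, and is empty otherwise. With $\varphi_\omega(u)=\cos(\omega\cdot u)$, define $\Psi(X)=(\Psi_0,\dots,\Psi_4)$ by
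$$\Psi_0=\mathbf 1_{X=\emptyset},\qquad \Psi_1=\sum_{(x)}\mathbf 1_{B_0}(x),\qquad \Psi_2(\omega)=\frac12\sum_{(x,y)}\mathbf 1_{B_0}(x)\varphi_\omega^\circ(y-x),$$
$$\Psi_4(\omega,\xi)=\sum_{(x,y,z)}\mathbf 1_{B_0}(x)\mathbf 1_{|y-x|\le2A}\mathbf 1_{|z-x|\le2A}\sin\big(\omega\cdot(y-x)+\xi\cdot(z-x)\big),$$
and $\Psi_3(\omega)=\nabla_\xi\Psi_4(\omega,0)$.

**Lemma 2.2.** *We have $\mathbb P(n<cT)\le C/T$. Given the set of isolated cells, the $X_i$ are independent copies of $X$, the union of the clusters contained in $B^\circ$. Moreover $\alpha:=\mathbb P(X=\emptyset)\ge e^{-2R|B|}$ and*
$$\mathbb E\,\Psi(X)=\Theta(\alpha,\nu,h):=(\alpha,\ \alpha\theta,\ \alpha\theta^2p,\ \alpha\theta^3Y,\ \alpha\theta^3I).$$

We compare $\hat\Theta=n^{-1}\sum_i\Psi(X_i)$ with $\Theta(\zeta)$ for $\zeta=(\alpha,\nu,h)$ in
$$\mathcal Z=[e^{-2R|B|},1]\times[1/R,R]\times\mathcal H^1 .$$
The comparison uses a seminorm suited to (2.2). Let $(e_k)_{k\in\mathbb N^d}$ be the orthonormal cosine basis of $\mathbb L_2(Q_M)$. It consists of Neumann eigenfunctions of $-\Delta$, with eigenvalues $\lambda_k=(\pi|k|/2M)^2$. For a vector field $F$ on $Q_M$, let
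$$G_M(F)^2=\sum_{k\ne0}\lambda_k^{-2}\langle F,\nabla e_k\rangle^2 .$$
For $M\ge2$ and $\Theta=(\Theta_0,\dots,\Theta_4)$, set
$$\begin{aligned}\|\Theta\|_M^2={}&M^2\Big\{\Theta_0^2+\Theta_1^2+\Theta_2(0)^2+\int_{Q_1\times Q_1}\Theta_4^2+\int_{Q_M}\frac{\Theta_2^2+|\Theta_3|^2}{(1+|\omega|)^2}\,d\omega\Big\}\\&+G_M(\Theta_3)^2+\sum_{j=1}^dG_M(\Theta_2\mathbf e_j)^2 .\end{aligned}\tag{2.3}$$

*First estimator.* Let $\zeta^*=(\alpha^*,\nu^*,h^*)$ minimize $\|\hat\Theta-\Theta(\zeta')\|_M$ over $\zeta'\in\mathcal Z$, and set $\hat h_M=P_Mh^*$.

*Adaptive estimator.* Let $\mathcal M=\{M\in\mathbb N:2\le M\le(T/\log T)^{1/d}\}$ and $\mathrm{pen}(M)=(M^2\log T+M^d)/T$. Given $\kappa>0$, put
$$\hat{\mathcal Z}=\big\{\zeta'\in\mathcal Z:\ \|\hat\Theta-\Theta(\zeta')\|_M^2\le\kappa\,\mathrm{pen}(M)\ \text{ for all }M\in\mathcal M\big\}.$$
Minimize $\|h'-P_Mh'\|_2^2+\mathrm{pen}(M)$ over $(\zeta',M)\in\hat{\mathcal Z}\times\mathcal M$, and let $\tilde h$ be the function $h'$ so obtained.

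The set $\mathcal H^1$ is compact in $\mathbb L_2$ and the criteria are continuous, so measurable minimizers exist. An estimator is set to $0$ when it is undefined, that is, when $n=0$ or, for $\tilde h$, when $\hat{\mathcal Z}$ is empty.

### 2.3 Main results and discussions

We begin with identifiability. The first theorem assumes no regularity and no support condition.

**Theorem 1.** *Let $K=1$ and $d\ge1$. Let $\nu,\nu'>0$, and let $h,h'\ge0$ have integrals less than $1$. Two distinct parameters $(\nu,h)$ and $(\nu',h')$ give the same law if and only if $d=1$, $\nu=\nu'$ and*
$$\{h,h'\}=\{c\mathbf 1_{(0,a)},\ c\mathbf 1_{(-a,0)}\}\quad\text{for some }a,c>0 .$$

Reflecting $N$ replaces $h$ by $\check h$. This gives a complete answer to the question of time reversal considered in [9, 18].

**Corollary 2.1.** *A stationary univariate linear Hawkes process with positive baseline is time-reversible if and only if $h=c\mathbf 1_{(0,a)}$ for some $c\ge0$ and $a>0$.*

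The "if" part is elementary and akin to the reversibility of infinite-server queues [17]. The new statement is that there is no other case.

**Theorem 2.** *Let $K,d\ge1$. Among parameters whose functions $h_{ij}$ are continuous and tend to $0$ at infinity, the law of $N$ determines $(\nu_i)$ and $(h_{ij})$.*

We turn to estimation. For $M\ge2$, let
$$v_M=M^2\ \text{ if }d=1,\qquad v_M=M^2\log M\ \text{ if }d=2,\qquad v_M=M^d\ \text{ if }d\ge3 .$$

**Theorem 3.** *There are $T_0$ and $\kappa_0$, depending only on $(d,A,R)$, such that the following holds for $T\ge T_0$ and $h\in\mathcal H^1$.*

*(a) For every $M\ge2$,*
$$\mathbb E\|\hat h_M-h\|_2^2\le\|h-P_Mh\|_2^2+C\,\frac{v_M}T .$$

*(b) For $\kappa\ge\kappa_0$, with $C$ depending also on $\kappa$,*
$$\mathbb E\|\tilde h-h\|_2^2\le C\min_{M\in\mathcal M}\Big\{\|h-P_Mh\|_2^2+\frac{M^2\log T+M^d}{T}\Big\}.$$

**Theorem 4.** *Let $s\ge1$. For $R\ge R_0(d,A,s)$ and $T$ large enough,*
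$$\inf_{\hat h}\sup_{h\in\mathcal H^s}\mathbb E\|\hat h-h\|_2^2\ge c\,r_T(s),$$
*where the infimum is over all estimators.*

*Suppose moreover that $d=1$, $s'>s$, $R\ge R_0(1,A,s')$ and $b>s/(s+1)$. If an estimator has maximal risk $O(T^{-b})$ on $\mathcal H^{s'}$, then for large $T$ its maximal risk on $\mathcal H^s$ is at least $c(\log T/T)^{s/(s+1)}$, with $c$ depending also on $b$.*

On $\mathcal H^s$ we have $\|h-P_Mh\|_2^2\le R^2M^{-2s}$. Take $M^{2s}v_M\asymp T$ in (a), and $M^{-2s}\asymp\mathrm{pen}(M)$ in (b). We obtain the following.

**Corollary 2.2.** *Let $s\ge1$ and $R\ge R_0(d,A,s)$. The minimax risk on $\mathcal H^s$ is of exact order $r_T(s)$, given by (1.2). The estimator $\tilde h$, which does not use $s$, attains this rate if $d\ge2$. If $d=1$, it attains the optimal adaptive rate $(\log T/T)^{s/(s+1)}$.*

The three regimes have a simple explanation. Exchanging a point and its child at distance $|u|$ leaves the pattern unchanged, and alters the adjacent displacements by only $|u|$. The information on the odd part of $h$ at $u$ is therefore of order $|u|^2$. Accordingly,
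$$v_M\asymp M^d\int_{1/M<|u|<1}|u|^{-2}du,$$
and this integral diverges exactly when $d\le2$.

## 3 Application to the genomic model

For two motifs, [24] studies each direction of influence by exchanging the roles of the motifs. Pairs of points alone do not separate the two directions: Lemma 2.1 shows that clusters of two points only reveal $h_{12}(u)/\nu_2+h_{21}(-u)/\nu_1$. Theorem 2 shows that the full pattern does separate them.

In the model of Section 2.1, the parents' reproduction function $f$ remains estimable at the usual rate, in spite of the orphans and of the unknown self-excitation.

**Proposition 3.1.** *For $T\ge T_0$ and $M\ge2$, the estimator $\hat f_M$ constructed in Section 5.8 satisfies*
$$\mathbb E\|\hat f_M-f\|_2^2\le\|f-P_Mf\|_2^2+C\,M^d/T .$$

On a genome ($d=1$), the influence of the parents is thus estimated at rate $T^{-2s/(2s+1)}$ on Sobolev balls. The two-sided self-excitation cannot be estimated faster than $T^{-s/(s+1)}$.

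## 4 Conclusion

The reproduction function of a Hawkes process is identifiable without time, up to one explicit exception, and we have found its minimax and adaptive rates in every dimension.

Our estimators are designed to establish these rates. They use only isolated configurations and require a non-convex minimization, and one of our constants comes from a compactness argument. Constructing an efficient procedure for dense patterns remains open. So do the rates for $s<1$, for $\int h$ tending to $0$ or $1$, and for general multitype systems.

## 5 Appendix: Proofs

### 5.1 A more general result

Theorem 3 follows from a deterministic stability estimate, proved in Section 5.6, and from Lemma 5.3 below.

**Theorem 5.** *For all $M\ge2$ and $\zeta,\zeta'\in\mathcal Z$,*
$$|m-m'|+\|P_M(h-h')\|_2\le C\,\|\Theta(\zeta)-\Theta(\zeta')\|_M .$$

*Proof of Theorem 3.* By Lemma 2.2, and since the loss is bounded, the event $\{n<cT\}$ contributes at most $C/T$ to both risks. We condition on the set of isolated cells and assume $n\ge cT$. Let $\zeta$ be the true parameter.

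(a) By minimality, $\|\Theta(\zeta^*)-\Theta(\zeta)\|_M\le2\|\hat\Theta-\Theta(\zeta)\|_M$. Theorem 5 and (5.3) give $\mathbb E\|\hat h_M-P_Mh\|_2^2\le Cv_M/T$. We conclude by orthogonality.

(b) For $M\in\mathcal M$ we have $v_M\le T\,\mathrm{pen}(M)$ and $M^d\log T\le T$. Apply (5.4) with $x=2\log T$ and take a union bound over $\mathcal M$. For $\kappa\ge\kappa_0$, this gives $\zeta\in\hat{\mathcal Z}$ with probability at least $1-1/T$.

Work on this event. Let $r_0$ be the minimum in (b), and let $M$ be the larger of the index attaining it and the index selected with $\tilde h$. By the definition of $\tilde h$ and by monotonicity in $M$, each of $\|\tilde h-P_M\tilde h\|_2^2$, $\|h-P_Mh\|_2^2$ and $\mathrm{pen}(M)$ is at most $r_0$. Both parameters lie in $\hat{\mathcal Z}$, so Theorem 5 gives $\|P_M(\tilde h-h)\|_2^2\le C\kappa\,\mathrm{pen}(M)$. Hence $\|\tilde h-h\|_2^2\le Cr_0$. The complementary event contributes at most $C/T\le Cr_0$. ∎

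### 5.2 Technical lemmas

**Lemma 5.1.** *Uniformly on $\mathcal Z$, we have $c\le D\le C$ and $|\beta|\le C$. The functions $p,q,\nabla p,\nabla q,Y$ are bounded by $C/(1+|\omega|)$ and have $\mathbb L_2$ norm at most $C$.*

*Proof.* The functions $w$ and $x_jw$ are bounded in $H^1$ and supported in a fixed ball. So they and their gradients are bounded in $\mathbb L_1$ and in $\mathbb L_2$. This gives the bounds on $p,q$ and their gradients, hence those on $\beta$ and $Y$.

For $|\omega|\ge C$ we get $D(\omega)\ge p(0)/2\ge1/(2R^2)$. For $|\omega|\le C$, the quantity $D(\omega)=\int w(x)(1+\cos\omega\cdot x)\,dx$ is a positive continuous function of $(w,\omega)$ on a compact set. ∎

Let $\mathbb H_M$ be the product of $\mathbb R^3$ and of the $\mathbb L_2$ spaces appearing in (2.3), so that
$$\|\Theta\|_{\mathbb H_M}^2=\Theta_0^2+\Theta_1^2+\Theta_2(0)^2+\int_{Q_M}(\Theta_2^2+|\Theta_3|^2)+\int_{Q_1\times Q_1}\Theta_4^2 .$$

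**Lemma 5.2.** *For every odd $\rho\in H^1(Q_M)$,*
$$G_M(\nabla\rho)=\|\rho\|_{\mathbb L_2(Q_M)}.\tag{5.1}$$
*Moreover,*
$$G_M(F)\le M\|F\|_{\mathbb L_2(Q_M)},\qquad \|\Theta\|_M\le CM\|\Theta\|_{\mathbb H_M}.\tag{5.2}$$

*Proof.* Integration by parts gives $\langle\nabla\rho,\nabla e_k\rangle=\lambda_k\langle\rho,e_k\rangle$, and $\langle\rho,e_0\rangle=0$. This proves (5.1). The fields $E_k=\lambda_k^{-1/2}\nabla e_k$, $k\neq0$, are orthonormal, and $G_M(F)^2=\sum_{k\ne0}\lambda_k^{-1}\langle F,E_k\rangle^2$ with $\lambda_k^{-1}\le M^2$. This proves (5.2). ∎

**Lemma 5.3.** *Given the set of isolated cells, if $n\ge1$ then*
$$\mathbb E\|\hat\Theta-\Theta(\zeta)\|_M^2\le Cv_M/n.\tag{5.3}$$
*For $x>0$, with probability at least $1-e^{-x}$,*
$$\|\hat\Theta-\Theta(\zeta)\|_M^2\le C\Big(\frac{v_M+M^2x}{n}+\frac{M^{d+2}x^2}{n^2}\Big).\tag{5.4}$$

*Proof.* The coordinates of $\Psi(X)$ are bounded by $C$, so $\|\Psi\|_{\mathbb H_M}^2\le CM^d$. For $\phi\in\mathbb L_2(Q_M)$, let $\Phi(u)=\int\phi(\omega)\cos(\omega\cdot u)\,d\omega$. Then $\|\Phi\|_2\le C\|\phi\|_2$ and
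$$\langle\Psi_2,\phi\rangle=\tfrac12\sum_{(x,y)}\mathbf 1_{B_0}(x)\Phi^\circ(y-x).$$
The densities (5.5) below are bounded, so $\mathbb E\langle\Psi_2,\phi\rangle^2\le C\|\phi\|_2^2$. The same argument applies to
$$\Psi_3(\omega)=\sum_{(x,y,z)}\mathbf 1_{B_0}(x)\mathbf 1_{|y-x|\le2A}\mathbf 1_{|z-x|\le2A}\,(z-x)\cos(\omega\cdot(y-x)).$$
The remaining coordinates have bounded norm. Thus every linear form of norm $1$ on $\mathbb H_M$, evaluated at $\Psi$, has second moment at most $C$.

Since $\lambda_k\ge1$ for $|k|>M$,
$$\mathbb E\,G_M(\Psi_3)^2\le C\sum_{0<|k|\le M}\frac{M^2}{|k|^2}+\mathbb E\|\Psi_3\|^2_{\mathbb L_2(Q_M)}\le Cv_M,$$
and likewise for $G_M(\Psi_2\mathbf e_j)$. Also $M^2\int_{Q_M}(1+|\omega|)^{-2}d\omega\le Cv_M$. Hence $\mathbb E\|\Psi\|_M^2\le Cv_M$. The seminorm is Hilbertian, so (5.3) follows.

By (5.2), $\|\cdot\|_M$ is a countable supremum of linear forms of norm at most $CM$ on $\mathbb H_M$. We use the following consequence of Bousquet's inequality [4]. If $Z$ is a supremum of centered empirical means of $n$ i.i.d. variables bounded by $b$, with variances at most $\sigma^2$, then
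$$Z\le2\mathbb EZ+\sqrt{2\sigma^2x/n}+Cbx/n$$
with probability at least $1-e^{-x}$. Here $\sigma^2\le CM^2$ and $b^2\le CM^{d+2}$, which gives (5.4). ∎

### 5.3 Proof of Lemmas 2.1 and 2.2

*Lemma 2.1.* For $\phi\ge0$,
$$-\log\mathbb E\,e^{-\sum_{x\in N}\phi(x)}=\int\big(1-e^{-\sum_{x\in\mathcal C}\phi(x)}\big)\Lambda(d\mathcal C).$$
So $\Lambda$ is the canonical (KLM) measure of the infinitely divisible process $N$. This measure determines the law and is determined by it [11, Section 10.2].

The children of a point $x$ of type $i$ have Janossy density $\exp(-\sum_l\int h_{il})\prod_y\nu_{\mathrm{type}(y)}w(x,y)$. Multiply these densities over the vertices of a genealogical tree, and multiply by the rate of the root. Every vertex except the root is the head of exactly one edge, which gives the formula. Finally, a path on three vertices has four orientations, and only the one in which both edges point to the middle vertex is not a rooted tree. This gives (2.1). ∎

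*Lemma 2.2.* A point and its child are at distance at most $A$. So a cluster that meets $B^\circ$ and misses $B\setminus B^\circ$ is contained in $B^\circ$. The clusters contained in the different translates of $B^\circ$ form i.i.d. Poisson processes. These are independent of the other clusters, which alone decide which cells are isolated. This proves the statement on the $X_i$. A cluster contained in $B^\circ$ has its root there, so $\alpha\ge e^{-(\mu+\nu)|B|}$.

The intensity of $N$ and the second moments of the cluster sizes are bounded by $C$. Hence each cell is isolated with probability at least $e^{-C|B|}$. Let $\lambda_{ij}$ be the $\Lambda$-measure of the clusters meeting both frames $i$ and $j$. The covariance of the two indicators of isolation is at most $1-e^{-\lambda_{ij}}\le\lambda_{ij}$. Moreover
$$\sum_j\lambda_{ij}\le\int|\mathcal C\cap B|\,|\mathcal C|\,\Lambda(d\mathcal C)\le C .$$
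So $\mathbb En\ge2cT$ and $\mathrm{Var}(n)\le CT$ for large $T$, and Chebyshev's inequality applies.

Summing over partitions into clusters, the Janossy densities of $X$ at one, two and three children are
$$\alpha\theta,\qquad\alpha\theta^2(1+S),\qquad\alpha\theta^3\big(1+S(x,y)+S(x,z)+S(y,z)+\tau_3\big).\tag{5.5}$$
Since $\int\varphi^\circ(1+S)=\int\varphi S$, we get $\mathbb E\Psi_2=\alpha\theta^2p$.

In the third density, every term except $-V$ is invariant under $(x,y,z)\mapsto(-x,-y,-z)$, and so contributes nothing to $\mathbb E\Psi_4$. Let $(\omega_1,\omega_2,\omega_3)=(\omega,\xi,-\omega-\xi)$ and $x_3=0$. For $\{i,j,l\}=\{1,2,3\}$,
$$\iint w(x_l-x_i)\,w(x_l-x_j)\,e^{-i(\omega\cdot x_1+\xi\cdot x_2)}dx_1dx_2=\mathcal Fw(\omega_i)\,\mathcal Fw(\omega_j).\tag{5.6}$$
Summing over $l$ and taking imaginary parts gives $\sum_{i\ne j}q(\omega_i)p(\omega_j)=I(\omega,\xi)$. Hence $\mathbb E\Psi_4=\alpha\theta^3I$, and differentiation gives $\mathbb E\Psi_3$. ∎

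### 5.4 Proof of Theorem 1

Suppose that two distinct parameters give the same law. By Lemma 2.1 they have the same $\theta$, $S$, $V$ and $\tau_4$. Since $me^{-m}=\frac\theta2\int S$ and $m<1$, we get $m=m'$, and then $\nu=\nu'$.

Write $w=(S+g)/2$ and $w'=(S+g')/2$, with $g,g'$ odd and bounded by $S$ in absolute value. Evaluate $4V$ at the points $0,u,u+v$. Its part linear in $g$ is odd in $(u,v)$ and equals $-\mathcal D[g]$, where
$$\mathcal D[g](u,v)=g(u)[S(u+v)-S(v)]+g(v)[S(u)-S(u+v)]+g(u+v)[S(u)-S(v)].$$
Its part quadratic in $g$ is even and equals $g(u+v)[g(u)+g(v)]-g(u)g(v)$. Both parts are the same for $g$ and $g'$. In particular $\gamma=(g-g')/2$ is odd and nonzero, satisfies $|\gamma|\le S$, and
$$\mathcal D[\gamma](u,v)=0\quad\text{for almost all }(u,v).\tag{5.7}$$

**Step 1: $S$ is constant on $\{\gamma\ne0\}$.** Choose $u_n\to0$ such that $|\gamma(u_n)|\le S(u_n)<\infty$ and (5.7) holds at $(u_n,v)$ for almost all $v$. Translations are continuous in $\mathbb L_1$. So along a subsequence, $S(u_n+v)\to S(v)$ and $\gamma(u_n+v)\to\gamma(v)$ almost everywhere. Equation (5.7) reads
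$$S(u_n)[\gamma(v)+\gamma(u_n+v)]+\gamma(u_n)[S(u_n+v)-S(v)]=\gamma(v)S(u_n+v)+\gamma(u_n+v)S(v).$$
That is, $S(u_n)(2\gamma(v)+o(1))=2\gamma(v)S(v)+o(1)$. Thus $S(u_n)\to S(v)$ for almost all $v$ with $\gamma(v)\neq0$. So $S$ equals a constant $\sigma>0$ on $\{\gamma\ne0\}$.

**Step 2: $d=1$ and $S=\sigma\mathbf 1_{(-a,a)}$.** The set $E=\{S=\sigma\}$ is symmetric and has finite measure. For almost all $(u,v)\in E^2$, (5.7) becomes
$$(\gamma(u)-\gamma(v))(S(u+v)-\sigma)=0.\tag{5.8}$$
The sets $E_+=\{\gamma>0\}$ and $E_-=E\setminus E_+$ have positive measure. By (5.8), the open set $O=\{\mathbf 1_{E_+}*\mathbf 1_{E_-}>0\}$ is contained in $E$ up to a null set. It contains the sum of the sets of density points of $E_+$ and $E_-$. The Brunn–Minkowski inequality therefore gives
$$(|E_+|+|E_-|)^{1/d}\ge|O|^{1/d}\ge|E_+|^{1/d}+|E_-|^{1/d}.$$
This forces $d=1$ and equality. On the line, equality for two sets of finite positive measure implies that both are intervals up to null sets [15].

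So $O$ is an interval, and $E=O=(-a,a)$ for some $a>0$. The intervals $E_\pm$ are $(-a,t)$ and $(t,a)$ in some order. Their sum is $(t-a,t+a)$, so $t=0$.

By (5.8), $\gamma(u)=\gamma(v)$ for almost all $u,v\in(0,a)$ with $u+v>a$. Hence $\gamma$ equals a constant $\gamma_0\ne0$ on $(0,a)$. For $u\in(0,a)$ and $v>a$, (5.7) now gives $S(u+v)=S(v)$. Since $S$ is integrable, it vanishes on $(a,\infty)$.

**Step 3: $h'=\check h$.** For $u,v\in(0,a)$ with $u+v>a$, equality of the quadratic parts gives $g(u)g(v)=g'(u)g'(v)$. With $\bar g=(g+g')/2$, this is $\gamma_0(\bar g(u)+\bar g(v))=0$. So $\bar g$ vanishes on $(a/2,a)$, and then on $(0,a)$. Therefore
$$w=c_+\mathbf 1_{(0,a)}+c_-\mathbf 1_{(-a,0)},\qquad w'=\check w,\qquad c_+\ne c_- .$$

**Step 4: $c_+c_-=0$.** Consider the nonempty open set of $x_1<x_2<x_3<x_4$ such that $x_3-x_1<a$ and $x_4-x_3<a<x_4-x_2$. The trees on the first three points rooted at $x_1$, $x_2$ and $x_3$ have total weights $2c_+^2+c_+c_-$, $3c_+c_-$ and $2c_-^2+c_+c_-$ respectively. The point $x_4$ can only be joined to $x_3$. Hence
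$$\tau_4=c_+(2c_+^2+5c_+c_-+2c_-^2)+c_-(2c_-^2+c_+c_-).$$
Exchanging $c_+$ and $c_-$ gives $\tau_4-\tau_4'=2c_+c_-(c_+-c_-)$. So $c_+c_-=0$, which proves necessity.

**Sufficiency.** Let $x_1<\dots<x_k$, with no difference equal to $a$. Let $l_j$ and $r_j$ count the points in $(x_j-a,x_j)$ and in $(x_j,x_j+a)$. For the two functions of the theorem, $\tau_k$ equals $(c/\nu)^{k-1}\prod_{j\ge2}l_j$ and $(c/\nu)^{k-1}\prod_{j<k}r_j$ respectively.

The function $t\mapsto\#\{j:x_j\le t<x_j+a\}$ jumps from $l_j$ to $l_j+1$ at $x_j$, and from $r_j+1$ to $r_j$ at $x_j+a$. It crosses each level equally often upward and downward. So $(l_j)$ is a permutation of $(r_j)$. As $l_1=r_k=0$, the two products agree, and Lemma 2.1 concludes. ∎

### 5.5 Proof of Theorem 2

Two parameters with the same law have the same $S$ and $V$, everywhere by continuity. So $\delta=w-w'$ is antisymmetric. Let $\bar w=(w+w')/2$ and $F(z,x)=\bar w(z,x)-\bar w(z,z)$. Expanding $V-V'=0$ gives
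$$\delta(y,x)[F(z,x)-F(z,y)]+\delta(z,y)[F(x,y)-F(x,z)]+\delta(x,z)[F(y,z)-F(y,x)]=0.\tag{5.9}$$
Taking $z=y$, we get
$$\delta(y,x)F(y,x)=0\quad\text{for all }x,y.\tag{5.10}$$

Suppose that $\delta(x,y)\ne0$ for some $x,y$. Then $\bar w(x,x)=\bar w(x,y)>0$. Let $z$ range over the points with the type of $x$, and put $\phi(z)=F(z,x)$ and $\psi(z)=F(z,y)$. Both functions are continuous and tend to $-\bar w(x,x)\neq0$ at infinity.

Where both are nonzero, (5.10) gives $\delta(z,x)=\delta(z,y)=0$, and then (5.9) gives $\phi(z)=\psi(z)$. So $\psi/\phi$ is continuous on $\{\phi\ne0\}$, takes its values in $\{0,1\}$, and tends to $1$ at infinity. It therefore equals $1$ on $O_\phi$, the union of the unbounded components of $\{\phi\ne0\}$. Hence $O_\phi\subset O_\psi$, and by symmetry $O_\phi=O_\psi$.

Now move $y$ by a small vector $u\neq0$, so that $\delta(x,y)$ stays nonzero. The set $O_\psi$ is translated by $u$, while $O_\phi$ is unchanged. So the complement of $O_\phi$ is invariant under translation by $u$. But this complement is bounded and contains $x$, a contradiction. Thus $w=w'$.

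The mean intensities $\bar\nu_j$ are determined by the law and satisfy $\bar\nu_j=\nu_j\big(1+\sum_i\bar\nu_i\int h_{ij}/\nu_j\big)$. The functions $h_{ij}/\nu_j$ are now known. So the $\nu_j$, and then the $h_{ij}$, are determined. ∎

### 5.6 Proof of Theorem 5

#### 5.6.1 Control of the mean displacement

Identity (2.2) involves the unknown vector $\beta$. The next lemma controls it.

**Lemma 5.4.** *For every $\zeta\in\mathcal Z$, every odd $\rho\in H^1(Q_2)$ and every $b\in\mathbb R^d$,*
$$|b|\le C\Big(\big\|\nabla\rho-2pD^{-2}b\big\|_{\mathbb L_2(Q_2)}+\|L_p(D\rho)\|_{\mathbb L_2(Q_1\times Q_1)}\Big).$$

*Proof.* Otherwise there are $\zeta_n,\rho_n,b_n$ with $|b_n|=1$ for which the two norms tend to $0$. By compactness we may assume $\zeta_n\to\zeta\in\mathcal Z$ and $b_n\to b$. Then $p_n\to p$ uniformly. The $\rho_n$ have mean zero, so by Poincaré's inequality they converge in $H^1(Q_2)$ to an odd function $\rho$. In the limit,
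$$|b|=1,\qquad\nabla\rho=2pD^{-2}b\ \text{ on }Q_2,\qquad L_p(D\rho)=0\ \text{ on }Q_1\times Q_1 .$$
The function $pD^{-2}$ is real-analytic on $\mathbb R^d$, positive at $0$, and tends to $0$ at infinity.

Suppose $d\ge2$. Since $pD^{-2}b$ is a gradient on $Q_2$, the derivatives of $pD^{-2}$ in the directions orthogonal to $b$ vanish on $Q_2$. By analyticity they vanish everywhere. So $pD^{-2}$ is constant on a line through $0$, which is impossible.

Suppose $d=1$. Extend $\rho$ to $\mathbb R$ by $\rho(\omega)=2b\int_0^\omega pD^{-2}$, and put $r=D\rho$. By analyticity, $L_pr=0$ on $\mathbb R^2$. Since $w\in H^1(\mathbb R)$, the function $S$ is continuous and $p\in\mathbb L_1$. So $r$ is bounded and $\nabla r\in\mathbb L_2$. Moreover $\nabla r(0)=b\neq0$.

Let $\gamma$ be the odd tempered distribution with $\mathcal F\gamma=ir$. Then $x\gamma$ is a nonzero element of $\mathbb L_2$. As in (5.6), each of the six terms $r(\omega_i)p(\omega_j)$ of $L_pr$ is, up to a common constant, the Fourier transform of the tensor product $\gamma(x_l-x_i)S(x_l-x_j)$. Hence $\mathcal D[\gamma]=0$ as a distribution. In particular, (5.7) holds for almost all $u,v>0$.

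Let $a=\sup\{S>0\}\in(0,A]$. For $u>a$ and $v>0$ with $S(v)>0$, (5.7) gives $\gamma(u+v)=-\gamma(u)$. Since $\gamma\in\mathbb L_2(a,\infty)$, it vanishes on $(a,\infty)$.

For $u,v>0$ with $u+v>a$, (5.7) then gives $\gamma(u)S(v)=\gamma(v)S(u)$. Let $v$ increase to $a$ through points where $S(v)>0$ and this identity holds for almost all $u>a-v$. We obtain $\gamma=\gamma_0S$ on $(0,\infty)$ for a constant $\gamma_0$, which is nonzero because $x\gamma\neq0$.

Now (5.7) becomes $S(u+v)(S(u)-S(v))=0$, for all $u,v>0$ by continuity. Letting $v\to0$ shows that $S$ takes only the values $0$ and $S(0)$. This is impossible for a nonzero continuous function with compact support. ∎

#### 5.6.2 Completion of the proof

We write $\Delta$ for the difference between a quantity at $\zeta$ and at $\zeta'$. Put $\varepsilon=\|\Delta\Theta\|_M$ and $\eta=\varepsilon/M$.

**Normalization.** The numbers $\alpha$ and $\theta$ are bounded above and below, so the first two coordinates give $|\Delta\alpha|+|\Delta\theta|\le C\eta$. Next,
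$$\Delta p=\frac{\Delta\Theta_2}{\alpha\theta^2}+\Big(\frac{\alpha'\theta'^2}{\alpha\theta^2}-1\Big)p',$$
and similarly for $Y$ and $I$. By Lemma 5.1 and (5.2), $\|(0,0,p',Y',I')\|_M\le CM$. Therefore
$$|\Delta p(0)|+\|\Delta I\|_{\mathbb L_2(Q_1\times Q_1)}+\Big\|\frac{|\Delta p|+|\Delta Y|}{1+|\omega|}\Big\|_{\mathbb L_2(Q_M)}\le C\eta,\tag{5.11}$$
$$G_M(\Delta Y)+\sum_jG_M(\Delta p\,\mathbf e_j)\le C\varepsilon.\tag{5.12}$$
We have $me^{-m}=\theta p(0)$, $m\le1-1/R$ and $\nu=\theta e^m$. Hence $|\Delta m|+|\Delta\nu|\le C\eta$.

**The gradient equation.** Let $\rho=q/D-q'/D'$, an odd function. By (2.2),
$$\nabla\rho=\frac{2p}{D^2}\Delta\beta+\frac{2\beta'\Delta p-\Delta Y}{p(0)^2}+\mathcal E,\tag{5.13}$$
where
$$\mathcal E=(2\beta'\Delta p-\Delta Y)\big(D^{-2}-p(0)^{-2}\big)+(2p'\beta'-Y')\big(D^{-2}-D'^{-2}\big).$$
By Lemma 5.1,
$$|\mathcal E|\le C\,\frac{|\Delta p|+|\Delta Y|}{1+|\omega|}+C|\Delta p(0)|\,(|p'|+|Y'|).$$
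So $\|\mathcal E\|_{\mathbb L_2(Q_M)}\le C\eta$ by (5.11).

**The vector $\Delta\beta$.** By (5.11) and (5.13), $\|\nabla\rho-2pD^{-2}\Delta\beta\|_{\mathbb L_2(Q_2)}\le C\eta$. Moreover
$$D\rho=\Delta q-q'\Delta D/D',\tag{5.14}$$
so that
$$L_p(D\rho)=\Delta I-L_{\Delta p}q'-L_p(q'\Delta D/D').$$
By (5.11), the right-hand side has norm at most $C\eta$ in $\mathbb L_2(Q_1\times Q_1)$. Lemma 5.4 gives $|\Delta\beta|\le C\eta$.

**Conclusion.** Apply $G_M$ to (5.13). Use (5.2) for the first and third terms and (5.12) for the second. With (5.1), this gives
$$\|\rho\|_{\mathbb L_2(Q_M)}\le C(M\eta+\varepsilon)\le C\varepsilon .$$
By (5.11), $\|\Delta p\|_{\mathbb L_2(Q_M)}\le C\varepsilon$. Then (5.14) and $\|q'\|_2\le C$ give $\|\Delta q\|_{\mathbb L_2(Q_M)}\le C\varepsilon$. Since $h=\nu w$ and $|\Delta\nu|\le C\eta$, Plancherel's identity ends the proof. ∎

### 5.7 Proof of Theorem 4

Take $\mu=\nu=1$ and $f=0$. The parents then carry no information, and $w=h$. Let $\mathbb P_h$ be the law of the observation.

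Fix $h_0=\varphi^2$ with $\varphi\ge0$ smooth and supported in $\{|x|\le A\}$. We require that $\int h_0=1/2$ and that $h_0$ equals a constant $b_0>0$ on a ball $U$ centered at $0$. Choose $R_0\geq2$ so that $\|h_0\|_\infty$ and $\|h_0\|_{H^s}$ are at most $R_0/2$. Call a function *admissible* if it is smooth, odd, supported in $U$, bounded by $b_0/20$, and has $H^1$ norm at most $1$.

#### 5.7.1 An information bound

**Lemma 5.5.** *If $g_0$ and $g$ are admissible and $h=h_0+g_0$, then*
$$\log\big(1+\chi^2(\mathbb P_{h+g},\mathbb P_h)\big)\le CT\int|u|^2g(u)^2du .$$

*Proof.* For $t\in[0,1]$, the function $h_t=h+tg$ has integral $1/2$. It satisfies $h_t\le1.1\,h$ everywhere and $h_t\ge b_0/2$ on $U$. Hence $\|\nabla\sqrt{h_t}\|_2\le C$, and
$$\big\|\sqrt{h_t}-\sqrt{h_t}(\cdot+u)\big\|_2\le C|u|.\tag{5.15}$$
Let $\tau^t_k$ be the tree sum for $h_t$. Then $\tau_k^t\le1.1^k\tau_k^0$.

The observation is a function of the Poisson process of the clusters that meet the window. For Poisson processes with finite intensities $\Lambda_1\ll\Lambda_0$, one has $\log(1+\chi^2)=\int(d\Lambda_1/d\Lambda_0-1)^2d\Lambda_0$. Bound the indicator of meeting the window by the number of points in it. By Lemma 2.1, the left-hand side of the lemma is at most
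$$T\sum_{k\ge2}\frac{e^{-k/2}}{(k-1)!}\int_{x_1=0}\frac{(\tau_k^1-\tau_k^0)^2}{\tau_k^0}\le T\sum_{k\ge2}\frac{1.1^ke^{-k/2}}{(k-1)!}\sup_t\int_{x_1=0}\frac{(\partial_t\tau_k^t)^2}{\tau_k^t},\tag{5.16}$$
with the convention $0/0=0$.

Consider a tree $\mathcal T$ on the labels $1,\dots,k$ and one of its edges $e=(i\to j)$. Put $y_e=x_j-x_i$ and $\Pi=\prod_{e'\ne e}h_t(y_{e'})$. Exchanging the labels $i$ and $j$ defines an involution on the pairs $(\mathcal T,e)$, which changes $y_e$ into $-y_e$. Let $\Pi^*$ be the product attached to the image pair. Since $g$ is odd,
$$\partial_t\tau_k^t=\sum_{(\mathcal T,e)}g(y_e)\Pi=\frac12\sum_{(\mathcal T,e)}g(y_e)(\Pi-\Pi^*).$$
We have $(\Pi-\Pi^*)^2\le2(\Pi+\Pi^*)(\sqrt\Pi-\sqrt{\Pi^*})^2$. Since $h_t\ge b_0/2$ on $U$, we also have $\sum_{(\mathcal T,e)}\mathbf 1_U(y_e)(\Pi+\Pi^*)\le Ck\tau_k^t$. By the Cauchy–Schwarz inequality,
$$\frac{(\partial_t\tau_k^t)^2}{\tau_k^t}\le Ck\sum_{(\mathcal T,e)}g(y_e)^2\big(\sqrt\Pi-\sqrt{\Pi^*}\big)^2 .$$

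In each term, take the edge increments of $\mathcal T$ as coordinates; the Jacobian is $1$. Then $\Pi^*=\prod_{e'\ne e}h_t(y_{e'}+\epsilon_{e'}y_e)$ with $\epsilon_{e'}\in\{-1,0,1\}$. Change one factor at a time and use (5.15). The integral of $(\sqrt\Pi-\sqrt{\Pi^*})^2$ over $(y_{e'})_{e'\ne e}$ is then at most $Ck^22^{-k}|y_e|^2$.

There are at most $k^k$ pairs $(\mathcal T,e)$, and $k^k/k!\le e^k$. So (5.16) is at most
$$CT\int|u|^2g(u)^2du\ \sum_kk^4\big(1.1\sqrt e/2\big)^k .$$
The series converges because $1.1\sqrt e/2<1$. ∎

#### 5.7.2 The minimax lower bound

Let $M$ be the largest integer with $M^{2s}v_M\le T$. Then $v_M/T\asymp r_T(s)$ and $M^{d+2}\le CT$. Fix a smooth $\psi$ with compact support in $(0,1)^d$ and $\|\psi\|_2=1$. Let $\epsilon=c_0/M$, where $[0,2c_0]^d\subset U$. For $k\in\{1,\dots,M\}^d$ and a small $\delta>0$, put
$$\psi_k(x)=\epsilon^{-d/2}\psi(x/\epsilon-k),\qquad g_k=\frac{\delta M}{|k|\sqrt T}(\psi_k-\check\psi_k).$$
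The $g_k$ have disjoint supports, on which $|u|\le C|k|/M$. Therefore
$$\sum_k\|g_k\|_2^2\asymp\delta^2\frac{v_M}T,\qquad\|g_k\|_\infty\le C\delta,\qquad T\int|u|^2g_k^2\le C\delta^2 .$$
For $\sigma_k\in\{0,1\}$,
$$\Big\|\sum_k\sigma_kg_k\Big\|_{H^s}^2\le CM^{2s}\sum_k\|g_k\|_2^2\le C\delta^2 .$$
The first inequality follows from the disjointness of the supports when $s$ is an integer, and by interpolation otherwise.

For $\delta$ small, all these sums are admissible and $h_\sigma=h_0+\sum_k\sigma_kg_k\in\mathcal H^s$. By Lemma 5.5, two laws whose indices $\sigma$ differ in one coordinate are at total variation distance at most $1/2$. Assouad's lemma [25, Section 2.7] then bounds the minimax risk from below by $c\sum_k\|g_k\|_2^2\ge c\,r_T(s)$.

#### 5.7.3 The cost of adaptation

Let $d=1$ and $M=\lfloor(T/\log T)^{1/(2s+2)}\rfloor$. With $\psi_1$ as above for this $M$, put
$$g=\delta M\sqrt{\log T/T}\,(\psi_1-\check\psi_1).$$
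Then $\|g\|_2^2\asymp\delta^2(\log T/T)^{s/(s+1)}$ and $\|g\|_\infty+\|g\|_{H^s}\le C\delta$. For $\delta$ small, $h_0+g\in\mathcal H^s$, and Lemma 5.5 gives $1+\chi^2(\mathbb P_{h_0+g},\mathbb P_{h_0})\le T^{C\delta^2}$.

Let $\Omega=\{\|\hat h-h_0\|_2\ge\|g\|_2/2\}$. Since $h_0\in\mathcal H^{s'}$, the assumption on $\hat h$ gives $\mathbb P_{h_0}(\Omega)=O(T^{-b}/\|g\|_2^2)$. By the Cauchy–Schwarz inequality,
$$\mathbb P_{h_0+g}(\Omega)^2\le T^{C\delta^2}\,\mathbb P_{h_0}(\Omega),$$
which tends to $0$ if $C\delta^2<b-s/(s+1)$. Outside $\Omega$, the loss at $h_0+g$ is at least $\|g\|_2^2/4$. So the risk at $h_0+g$ is at least $\|g\|_2^2/8$ for large $T$. ∎

### 5.8 Proof of Proposition 3.1

Let $\theta_0=\mu e^{-\int f}$. As in (5.5), the Janossy density of $X$ is $\alpha\theta_0$ at one parent, and $\alpha\theta_0\theta(1+f(y-x)/\nu)$ at one parent $x$ and one child $y$.

Let $\Psi_5$ be the indicator that $X$ consists of a single parent, located in $B_0$. With $\chi_\omega(u)=e^{i\omega\cdot u}$, let $\Psi_6(\omega)=\mathbf 1_{B_0}(x)\chi_\omega^\circ(y-x)$ if $X$ consists of one parent $x$ and one child $y$, and $\Psi_6=0$ otherwise. Then
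$$\mathbb E\Psi_5=\alpha\theta_0,\qquad\mathcal Ff=a\,\mathbb E\Psi_6,\qquad a=e^m/(\alpha\theta_0).$$

Let $\bar\Psi_5,\bar\Psi_6$ be the empirical means over the isolated cells, and let $c_1>0$ be a lower bound for $\alpha\theta_0$ depending only on $(d,A,R)$. Let $m^*=\int h^*$, where $h^*$ is the minimizer of Section 2.2 for $M=2$. Define
$$\hat a=e^{m^*}/\max(\bar\Psi_5,c_1),\qquad\mathcal F\hat f_M=\hat a\,\bar\Psi_6\,\mathbf 1_{Q_M}.$$

The variable $\hat a$ is bounded. Given the isolated cells, Theorem 5 and (5.3) yield $\mathbb E(\hat a-a)^2\le C/n$. On $Q_M$,
$$\mathcal F\hat f_M-\mathcal Ff=\hat a(\bar\Psi_6-\mathbb E\Psi_6)+(\hat a-a)\mathbb E\Psi_6 ,$$
and $|\Psi_6|\le2$. So the conditional expectation of $\|\hat f_M-P_Mf\|_2^2$ is at most $CM^d/\max(n,1)$. By Lemma 2.2, $\mathbb E[1/\max(n,1)]\le C/T$. The result follows by orthogonality. ∎
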